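\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Permanent Entanglement of a Nonlinear Optomechanical System in
Non-Markovian Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearized calculations over finite times have suggested that an optical
bound state can keep light and a mirror entangled without a driving laser.
We treat the nonlinear model with both of its non-Markovian reservoirs, and
prove that at zero temperature the entanglement can last forever, with no
sudden death. In the limit of deep binding we obtain a necessary and
sufficient entanglement condition for the non-Gaussian state, at every time
and temperature. It involves neither the coupling strength nor the light
intensity. Ohmic mechanical damping always ends the entanglement. For a
spectral exponent above two it survives below a critical temperature. This
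temperature is less than $1.12\,\hbar\omega_m/k_B$ for constant coupling, but
rises to about $\hbar\omega_m/(k_B\sqrt{\mu})$ if the coupling is turned on
slowly, where $\mu\ll1$ is the fractional mass that the reservoir adds to the
mirror.
\end{abstract}

\pacs{03.65.Yz, 42.50.Wk, 03.65.Ud}
\maketitle

\textit{Introduction.}-An open quantum system usually loses its coherence to
its surroundings \cite{Breuer,Weiss}. A structured reservoir can halt this
loss by forming a bound state with the system \cite{John,Zhang}. The
mechanism has been used to protect entanglement \cite{Tong}, and it remains
under active study for qubits and bosonic modes \cite{An,Lai}. Its standard
description, however, requires linear dynamics or a single excitation.

Cavity optomechanics \cite{Aspelmeyer,Vitali} offers a macroscopic test in
which neither simplification is exact. Cheng, Zhang, Zhou and Zhang
\cite{Cheng} proposed that an optical bound state preserves light-mirror
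entanglement without driving. They linearized the dynamics and found
numerically that the entanglement dies and revives up to
$\omega_mt\approx10^3$. Other memory effects on optomechanical entanglement
have since been computed \cite{Mu,Hu}. The sharpest result we know for
non-Markovian noise is due to Direkci \textit{et al.} \cite{Direkci}, who
build on Ref.~\cite{Miao}. They prove that the threshold for stationary
entanglement with a continuously reflected beam is independent of the
coupling, within the linearized Gaussian theory. Beyond linearization, the
lossless problem is solvable \cite{Bose} and shows entanglement at any
temperature \cite{Ferreira}. For noisy systems there are phase-space
solutions \cite{Braccini}, entanglement witnesses \cite{Prema} and sufficient
conditions for separability under white noise \cite{Li}. Criteria are also
known for a dephasing qubit and its \emph{entire} environment
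\cite{Pernice,Roszak}. These results do not decide whether trapped light and
a damped mirror stay entangled as $t\to\infty$.

In this Letter we answer that question without linearization and without a
Born or Markov approximation. We show that the full two-reservoir dynamics
stays close to a solvable one, with an error that is uniform in time at zero
temperature. We then find the exact separability boundary of the solvable,
non-Gaussian state. This identifies the reservoirs that allow permanent
entanglement, gives its critical temperature, and shows that its amount can
be arbitrarily large.

\textit{Model.}-We use the undriven system of Ref.~\cite{Cheng}, in units
$\hbar=k_B=\omega_m=1$:
\begin{align}
\hat H&=\hat H_O+\hat H_M-g(t)\,\hat a^\dag\hat a\,\hat q,\label{H}\\
\hat H_O&=\omega_c\hat a^\dag\hat a+\sum_k\big(\omega_k\hat a_k^\dag\hat a_k
+g_k\hat a^\dag\hat a_k+g_k^*\hat a_k^\dag\hat a\big),\notag\\
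\hat H_M&=\frac{\hat p^2+\hat q^2}{2}+\sum_l\frac{\omega_l}{2}
\big[\hat q_l^2+(\hat p_l-\gamma_l\hat q)^2\big].\notag
\end{align}
Here $\hat a$ is the cavity mode and $[\hat q,\hat p]=i$ for the mirror. The
spectral densities $J_c=2\pi\sum_k|g_k|^2\delta(\omega-\omega_k)$ and
$J_m=2\pi\sum_l\omega_l^2\gamma_l^2\delta(\omega-\omega_l)$ are
\begin{equation*}
J_a(\omega)=2\pi\eta_a\,\omega\,(\omega/\tilde\omega_a)^{s_a-1}
e^{-\omega/\tilde\omega_a}\quad(a=c,m),
\end{equation*}
with $s_a>0$. We write $g(t)=g_0r(t)$. The constant coupling of
Ref.~\cite{Cheng} is $r\equiv1$. We also allow any nondecreasing Lipschitz
ramp $r$ that is positive for $t>0$ and equals 1 for $t\ge\tau$.

The cavity starts in a coherent state of amplitude $\alpha\neq0$, and its
reservoir in the vacuum. The mirror has equilibrated in the dark, so it and
its reservoir start in the Gibbs state of $\hat H_M$ at temperature $T$.
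(Reference~\cite{Cheng} takes these two to be uncorrelated.) Neither $g_0$
nor $\alpha$ is assumed small.

\textit{Dynamics of the system.}-Let $\mathsf h$ be the one-photon matrix of
$\hat H_O$, and $|a\rangle$ the state of one cavity photon. We work above the
threshold $\eta_c\tilde\omega_c\Gamma(s_c)>\omega_c$, where $\mathsf h$ has a
bound state $|b\rangle$ at a distance $\Delta$ below the continuum
\cite{Zhang,Cheng}. Put $\langle a|b\rangle=\sqrt Z$ and
$\mathsf p_\perp=1-|b\rangle\langle b|$. The decaying part of the cavity
amplitude is $v(t)=\langle a|e^{-i\mathsf ht}\mathsf p_\perp|a\rangle$. Our
small parameter is the optical time scale
\begin{equation}
\varepsilon=\frac1\Delta+\int_0^\infty|v(t)|\,dt ,\label{eps}
\end{equation}
which is finite (Sec.~I of the Supplemental Material). Multiplying $\omega_c$
and $\tilde\omega_c$ by a common factor leaves $Z$ unchanged and divides
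$\varepsilon$ by that factor. We call $\varepsilon\to0$ the deep-binding
limit.

In the normal modes of $\hat H_M$ we have
$\hat q=\sum_j\kappa_j(\hat\beta_j+\hat\beta_j^\dag)$. The weight
$w(\omega)=\sum_j2\omega_j\kappa_j^2\delta(\omega-\omega_j)$ is fixed by the
mirror susceptibility \cite{Ford},
\begin{align*}
\chi(z)&=\int_0^\infty\frac{w(\omega)\,d\omega}{\omega^2-z^2},\\
\chi(z)^{-1}&=1-z^2-z^2\int_0^\infty\frac{d\omega}{2\pi}
\frac{J_m(\omega)}{\omega(\omega^2-z^2)} .
\end{align*}
Thus $w=\omega J_m|\chi(\omega+i0)|^2/2\pi$, which scales as $\omega^{s_m+1}$
at low frequency. Below, $\int$ stands for $\int_0^\infty d\omega$ unless
another variable is shown. Expanding $\chi$ at large and small $z$ gives
\begin{equation}
\begin{gathered}
\int w=\int\frac{w}{\omega^2}=1,\\
\int w\,\omega^2=1+\gamma_0,\qquad\int\frac{w}{\omega^4}=1+\mu ,
\end{gathered}\label{sum}
\end{equation}
where $\gamma_0=\eta_m\tilde\omega_m\Gamma(s_m)$ and
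\begin{equation}
\mu=\int\frac{J_m}{2\pi\omega^3}
=\frac{\eta_m\Gamma(s_m-2)}{\tilde\omega_m}\qquad(s_m>2).
\end{equation}
The number $\mu$ is the mass of the reservoir that follows a slowly moving
mirror, divided by the mirror mass.

If $n$ photons simply stayed in the bound mode, the mechanics would evolve
under $\hat H_n=\hat H_M-n\lambda r(t)\hat q$, with $\lambda=Zg_0$. Up to a
Kerr phase, the propagator is $e^{-i\hat H_Mt}e^{in\hat\Phi}$. Here
$\hat\Phi=\lambda\int_0^tdt'\,r(t')\hat q(t')$, and time arguments on
operators refer to evolution under $\hat H_M$. Let
$\hat R=(\hat q(t),\hat p(t))$. The thermal covariance matrix of
$(\hat\Phi,\hat R)$ is
\begin{gather}
V=\int\frac{w\,\Theta}{\omega^2}\,\mathrm{Re}\,ff^\dag,\qquad
\Theta=\frac\omega2\coth\frac{\omega}{2T},\label{V}\\
f=\Big(\lambda\int_0^tdt'\,r(t')e^{i\omega(t-t')},\;1,\;-i\omega\Big)^{\top}.
\notag
\end{gather}
For $t>0$ the components of $f$ are linearly independent functions of
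$\omega$, so $V>0$. Each photon displaces the mirror by
$d=-i[\hat\Phi,\hat R]$, where $d_p=\dot d_q$ and
\begin{equation}
d_q=\lambda\Big[r(t)-\int_0^tD(t-t')\,dr(t')\Big].\label{d}
\end{equation}
Here $D(t)=\int w\,\omega^{-2}\cos\omega t$, and $dr$ includes the initial
jump $r(0)$.

Let $c_n$ be the Fock amplitudes of the coherent state
$|\sqrt Z\alpha\rangle$, multiplied by the Kerr phases. The bound mode and
the mirror would then be in the state
$\varrho=\sum c_nc_{n'}^*|n\rangle\langle n'|\otimes\varrho_{nn'}$, with
\begin{align}
\mathrm{Tr}\big[\varrho_{nn'}e^{ik\cdot(\hat q,\hat p)}\big]
&=\langle e^{-in'\hat\Phi}e^{ik\cdot\hat R}e^{in\hat\Phi}\rangle\notag\\
&=e^{-\frac12\xi^\top V\xi+\frac i2(n+n')k\cdot d}\label{state}
\end{align}
and $\xi=(n-n',k)$. This non-Gaussian state is the damped version of the
solution in Ref.~\cite{Bose}.

In reality the mirror also scatters photons out of the bound mode, and it is
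pushed by the light that escapes at the start. Let $\rho(t)$ be the exact
state of the bound mode and the mirror under Eq.~(\ref{H}). In Sec.~II of the
Supplemental Material we prove that
\begin{subequations}\label{err}
\begin{equation}
\|\rho(t)-\varrho(t)\|_1\le C\varepsilon\,(1+t)\label{erra}
\end{equation}
for every $T$ and $s_m$. For $T=0$ and $s_m>1$ we prove
\begin{equation}
\sup_{t\ge0}\|\rho(t)-\hat U_t\,\varrho(t)\,\hat U_t^\dag\|_1
\le C\varepsilon .\label{errb}
\end{equation}
\end{subequations}
The unitary $\hat U_t=\sum_ne^{-i\mathcal E_nt}|n\rangle\langle n|$ acts on
the light alone and cannot affect entanglement. The constant $C$ depends on
$g_0$, $\alpha$, $r$, $T$ and $J_m$, but not on $t$, $\omega_c$ or $J_c$.

\textit{Preservation of entanglement.}-The Gaussian separability criterion
\cite{Simon,Werner} does not apply to $\varrho$. Nevertheless, $V$ and $d$
decide the question. Let $\hat\Phi_S=d_p\hat q(t)-d_q\hat p(t)$. This is the
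part of the optical phase $\hat\Phi$ that is stored in the mirror, since
$\hat\Phi-\hat\Phi_S$ commutes with $\hat R$. In Sec.~III of the Supplemental
Material we prove that \emph{$\varrho(t)$ is entangled if and only if}
\begin{equation}
\langle(\hat\Phi+\hat\Phi_S)^2\rangle>4\det V .\label{crit}
\end{equation}
When this holds the partial transpose is not positive. When it fails we
construct a separable decomposition. Both sides are proportional to
$\lambda^2$, and the $c_n$ do not appear. The times at which entanglement
dies and revives are therefore independent of $g_0$, $Z$ and $\alpha$. This
is a nonlinear, time-resolved counterpart of the universality found in
Refs.~\cite{Miao,Direkci}. Without damping $\hat\Phi=\hat\Phi_S$ and
$\det V=0$, and we recover the entanglement at all temperatures of
Ref.~\cite{Ferreira}.

We now let $t\to\infty$. For $t\ge\tau$ the first component of $f$ is
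$(i\lambda/\omega)(1-e^{i\omega t}\tilde r)$, where
$\tilde r(\omega)=\int_0^\tau e^{-i\omega t'}dr(t')$ obeys $|\tilde r|\le1$.
The outcome is governed by
\begin{equation*}
V_q=\int\frac{w\,\Theta}{\omega^2},\quad V_p=\int w\,\Theta,\quad
I=\int\frac{w\,\Theta}{\omega^4}.
\end{equation*}
The first two are the mirror variances, and $4V_qV_p>1$ by the Cauchy-Schwarz
inequality. The third is finite exactly when $s_m>2$, or when $T=0$ and
$s_m>1$. Such infrared conditions are familiar from pure dephasing
\cite{Palma}.

Suppose first that $I=\infty$. Applying the Riemann-Lebesgue lemma on
$\omega>\delta$ and then letting $\delta\to0$ shows that
$V_{\Phi\Phi}\to\infty$. Frequencies above $\delta$ give bounded
contributions to $V_{\Phi q}$ and $V_{\Phi p}$. For $\delta<1$, those below
give at most $(V_{\Phi\Phi}\int_0^\delta d\omega\,w\Theta/\omega^2)^{1/2}$.
Both entries are thus $o(V_{\Phi\Phi}^{1/2})$, while $d$ is bounded. The two
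sides of Eq.~(\ref{crit}) then grow as $V_{\Phi\Phi}$ and
$4V_qV_pV_{\Phi\Phi}$, so $\varrho(t)$ is separable from some finite time on.
In particular, in the deep-binding limit the bound state cannot save the
entanglement from Ohmic mechanical damping, even at $T=0$.

If $I<\infty$, the Riemann-Lebesgue lemma gives $d\to(\lambda,0)$,
$V_{\Phi q}\to0$, $V_{\Phi p}\to-\lambda V_q$ and
$\langle(\hat\Phi+\lambda\hat p)^2\rangle\to\lambda^2\sigma^2$, where
\begin{equation}
\sigma^2=\int w\,\Theta\Big[\big(1-\omega^{-2}\big)^2
+\frac{|\tilde r|^2}{\omega^4}\Big].\label{sigma}
\end{equation}
These limits, with $c_n$ replaced by $|c_n|$, define a stationary state
$\varrho_\infty$. The left side of Eq.~(\ref{crit}) becomes
$\lambda^2(\sigma^2+4V_q)$, and
$\det V=\lambda^2V_q[V_p\sigma^2-(V_p-V_q)^2]>0$. Hence
\emph{$\varrho_\infty$ is entangled if and only if}
\begin{equation}
(4V_qV_p-1)\,\sigma^2<4V_q\big[1+(V_p-V_q)^2\big].\label{stat}
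\end{equation}
A sufficient condition is $V_q\sigma^2<1$. Indeed, at $\sigma^2=1/V_q$ the
right side exceeds the left by $[2V_q(V_p-V_q)-1]^2/V_q\ge0$.

Increasing $\Theta$ adds a positive matrix to $V$. By Eq.~(\ref{state}) this
amounts to random local unitaries, which preserve separability. There is
therefore a sharp critical temperature $T_c$. We bound it for $s_m>2$.

For an upper bound, replace $\Theta$ by the smaller value $T$. The sum rules
(\ref{sum}) give $V_q=V_p=T$ and $\sigma^2\ge\mu T$. For constant coupling
$\tilde r=1$ and $\sigma^2=(1+2\mu)T$. Equation~(\ref{stat}) then yields
$T_c^2\le1/\mu+1/4$ for every ramp, and
\begin{equation}
T_c^2\le\frac1{1+2\mu}+\frac14<\frac54\qquad(r\equiv1).\label{sudden}
\end{equation}
With constant coupling, no mechanical quality factor can raise $T_c$ to
$1.12$. The cause is the term $|\tilde r|^2$ in Eq.~(\ref{sigma}). An abrupt
start writes the initial thermal momentum of the mirror into the optical
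phase, and the mirror later forgets that momentum.

A slow ramp removes this term, as slow driving reduces phonon dephasing in
quantum dots \cite{Alicki}. For $r=\min(t/\tau,1)$ we have
$|\tilde r|\le\min(1,2/\omega\tau)$, so the term vanishes as $\tau\to\infty$.
To bound the rest we use $\Theta\le(T^2+\omega^2/4)^{1/2}$. By
Eq.~(\ref{sum}), the measure $w/\omega^2$ has mass 1 and second moment 1. The
measure $w(1-\omega^{-2})^2$ has mass $\mu$ and second moment $\gamma_0$.
Jensen's inequality gives
\begin{equation}
V_q\le\sqrt{T^2+\tfrac14},\qquad
\lim_{\tau\to\infty}\sigma^2\le\mu\sqrt{T^2+\tfrac14\omega_*^2},\label{jensen}
\end{equation}
where $\omega_*^2=\gamma_0/\mu=(s_m-1)(s_m-2)\tilde\omega_m^2$. The product is
at most $\mu(T^2+T_*^2)$, with $T_*^2=(1+\omega_*^2)/8$. Therefore
\begin{equation}
\frac1\mu-T_*^2\le T_c^2\le\frac1\mu+\frac14\qquad(\tau\to\infty).\label{Tc}
\end{equation}
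Since $T_*$ does not depend on $\eta_m$, for weak damping
$k_BT_c=\hbar\omega_m\mu^{-1/2}[1+O(\mu)]$. This grows without limit, and no
other ramp does better.

The amount of entanglement can also be large. For the logarithmic negativity
$E_{\mathcal N}=\ln\|\varrho^{T_A}\|_1$ \cite{Vidal}, Sec.~IV of the
Supplemental Material gives
\begin{equation}
\liminf_{|\alpha|\to\infty}E_{\mathcal N}(\varrho_\infty)\ge
-\frac12\ln(V_q\sigma^2)-\frac{\lambda^2}{24V_q}.\label{EN}
\end{equation}
For a slow ramp the first term is at least $-\frac12\ln[\mu(T^2+T_*^2)]$. It
is close to $\ln(T_c/T)$ for $T_*\ll T<T_c$, and it diverges as $\eta_m\to0$
at any fixed $T$.

Take the super-Ohmic reservoir of Ref.~\cite{Cheng}: $s_m=3$, $\eta_m=0.8$
and $\tilde\omega_m=5$, so that $\mu=0.16$ and $\omega_*^2=50$. At $T=0$,
Eq.~(\ref{sum}) gives $I\le\frac12\sqrt{1+\mu}$. Even with constant coupling,
$V_q\sigma^2\le(\sqrt{1+\mu}+\mu\omega_*)/4<0.553$. The stationary state is
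thus entangled for all $g_0$ and $\alpha$. At $g_0=6\times10^{-4}$ it has
$E_{\mathcal N}>0.29$ for sufficiently bright light.

The same reservoir has $T_c<2.6$ for every ramp. The revivals reported at
$T=40$ in Ref.~\cite{Cheng}, for finite $\varepsilon$ and an uncorrelated
initial state, are therefore not this stationary entanglement. To reach that
temperature it suffices to ramp slowly and lower $\eta_m$ to
$3\times10^{-3}$, for which Eq.~(\ref{Tc}) gives $T_c>40.7$. The
corresponding quality factor is $4/J_m(1)\approx6.5\times10^3$.

Finally we return to the full Hamiltonian (\ref{H}). Fix $Z$, $g_0$,
$\alpha$, $r$, $T$ and $J_m$, with $I<\infty$ and Eq.~(\ref{stat}) satisfied.
Choose any $E$ with $0<E<E_{\mathcal N}(\varrho_\infty)$. The function
$E_{\mathcal N}$ is lower semicontinuous, being the supremum of its
Fock-space truncations. It therefore exceeds $E$ on a trace-norm ball around
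$\varrho_\infty$. Up to optical phases, $\varrho(t)$ tends to
$\varrho_\infty$ weakly by Eq.~(\ref{state}), and so in trace norm, because
the limit is a state. Equations~(\ref{err}) now provide constants $t_0,c>0$
such that, for all $\varepsilon<c$,
\begin{equation}
E_{\mathcal N}[\rho(t)]>E\quad\text{for}\quad
\begin{cases}t_0\le t<\infty,&T=0,\\ t_0\le t\le c/\varepsilon,&T>0.\end{cases}
\label{main}
\end{equation}
At zero temperature the entanglement is permanent at a \emph{finite} binding
energy.

The same holds for the bare cavity mode $\hat a$ when $Z$ is close to 1.
Using $\hat a$ in place of the bound mode adds at most $2|\alpha|\sqrt{1-Z}$
to Eqs.~(\ref{err}), up to a local displacement (Sec.~II). The state
(\ref{state}) is continuous in $Z$, $V$ and $d$. So Eq.~(\ref{main}) holds for
the cavity and the mirror if also $1-Z<c$, with $\varrho_\infty$ taken at
$Z=1$. Both conditions can be met. For $s_c>1$,
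$Z^{-1}-1=\int J_c/[2\pi(\omega+\Delta)^2]\le\eta_c\Gamma(s_c-1)$. One may
thus take $\eta_c$ small, set $\omega_c=\eta_c\tilde\omega_c\Gamma(s_c)/2$,
and then take $\tilde\omega_c$ large.

\textit{Conclusion.}-We have proved that an optical bound state can keep an
undriven cavity entangled with a damped mirror for all time, in the nonlinear
model with both reservoirs. For deep binding, Eq.~(\ref{crit}) decides
exactly when the entanglement is present. Its fate is set by the
low-frequency mechanical spectrum and by how the coupling is turned on. A
slow ramp raises the critical temperature from at most
$1.12\,\hbar\omega_m/k_B$ to about $\hbar\omega_m/(k_B\sqrt\mu)$. At $T>0$
and finite binding energy our proof covers times of order $1/\varepsilon$,
and we do not claim permanence there. We have not evaluated $C$ for a
particular device, and the model omits optical absorption.

\section*{Supplemental Material}
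\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{I. Decay of the response functions}

Let $\mathcal W$ be the algebra of Fourier transforms of integrable
functions. We use the local form of Wiener's lemma \cite{Wiener}: if
$F,G\in\mathcal W$ and $1+G$ has no zero on the support of $F$, then
$F/(1+G)\in\mathcal W$.

Extend $J_a$ by zero to $\omega<0$. Its Fourier transform is proportional to
$(1+i\tilde\omega_at)^{-s_a-1}$. Hence $J_a\in\mathcal W$. The retarded
self-energies $\Sigma_a$ are half-line transforms of the integrable memory
kernels, so they are in $\mathcal W$ too.

The function $v$ is the Fourier transform of
$J_c/(2\pi|\omega-\omega_c-\Sigma_c|^2)$. The ratio
$(\omega-\omega_c-\Sigma_c)/(\omega+i)$ has the form $1+G$. It is nonzero for
$\omega>0$ because $J_c>0$, and at $\omega=0$ because we are strictly above
threshold. Thus $v$ is integrable.

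Likewise $\chi^{-1}=1+\gamma_0-\omega^2-\Sigma_m$ has no real zero, and
$-\chi^{-1}/(\omega+i)^2$ has the form $1+G$. So
$\chi,\omega\chi\in\mathcal W$. For $s_m>1$ we also have
$J_m/\omega\in\mathcal W$. Then $w/\omega^2$ and $w/\omega$ lie in
$\mathcal W$, so $D$ and $\dot D$ are integrable. For all $s_m$,
Eq.~(\ref{sum}) gives $|D|,|\dot D|\le1$.

\subsection*{II. Proof of the error bounds}

As usual, the continuum is the limit of finitely many reservoir modes, taken
at fixed $t$. We estimate before this limit, in terms of quantities that
converge in it. We may assume $\Delta\ge1$, since otherwise
Eqs.~(\ref{err}) are trivial. The symbol $\lesssim$ means $\le$ up to a
polynomial in $n$ whose coefficients have the same dependence as $C$. Such
polynomials are summable against $|c_n|\le|\alpha|^n/\sqrt{n!}$. Hats are
dropped.

The total photon number $N$ is conserved. In a rotating frame we may take
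$\mathsf h|b\rangle=0$, and we set the ground energy of $H_M$ to zero. In the
sector $N=n$,
\begin{equation*}
H=H_O+H_n-g\,Yq,\qquad Y=a^\dag a-ZN .
\end{equation*}
The operator $Y$ is the second quantization of
$\mathsf y=|a\rangle\langle a|-Z$, and $\langle b|\mathsf y|b\rangle=0$. Let
$Y_\perp$ and $S$ be the second quantizations of
$\mathsf p_\perp\mathsf y\,\mathsf p_\perp$ and
$\mathsf h^{-1}\mathsf y|b\rangle\langle b|-\mathrm{H.c.}$ Then
\begin{equation}
\begin{gathered}
{[H_O,S]}=Y-Y_\perp,\\
\|Y\|,\|Y_\perp\|\le n,\qquad\|S\|\le n/\Delta .
\end{gathered}\label{S}
\end{equation}
The state $|n\rangle$ of $n$ bound photons is annihilated by $H_O$ and
$Y_\perp$. Hence $u_n=S|n\rangle$ satisfies $H_Ou_n=Y|n\rangle$ and
$\|u_n\|\le n/\Delta$.

\emph{Escaping light.} Displace the optical field by
$\alpha e^{-i\mathsf ht}\mathsf p_\perp|a\rangle$. This does not touch the
bound mode or the mirror. The initial optical state becomes
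$\sum_nc_n|n\rangle$, and $H$ gains the term
\begin{equation*}
H'=-gq\,(\alpha va^\dag+\alpha^*v^*a+|\alpha v|^2).
\end{equation*}
In this section the Kerr phases are kept in the mechanical vectors, so the
$c_n$ are constant. For any trial vector $\Psi=\sum_nc_n\Psi_n$, the exact
solution $\psi$ obeys Duhamel's inequality
\begin{align}
\|\psi(t)-\Psi(t)\|&\le\|\psi(0)-\Psi(0)\|\notag\\
&\quad+\int_0^tdt'\,\|(H+H'-i\partial_{t'})\Psi\| .\label{duh}
\end{align}
Our trial vectors satisfy $\|q\Psi_n\|\lesssim1$, and $|v|\le1$. So $H'$
contributes at most $C\int_0^t|v|\,dt'\le C\varepsilon$. It remains to bound
$(H-i\partial_t)\Psi_n$.

\emph{Any temperature.} Purify the Gibbs state and let $\psi_n(t)$ be its
evolution under $H_n$. Take the first-order adiabatic vector
$\Psi_n=(|n\rangle+gq\,u_n)\psi_n$. Using $[H_n,q]=-ip$ we find
\begin{equation*}
(H-i\partial_t)\Psi_n=-(g^2q^2Y+igp+i\dot gq)\,u_n\psi_n .
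\end{equation*}
In $\psi_n$ the mirror is Gaussian, with fixed variances and bounded mean
$nd$. The right side therefore has norm $\lesssim1/\Delta$, as does
$\Psi_n-|n\rangle\psi_n$. The vector $\sum_nc_n|n\rangle\psi_n$ reduces to
$\varrho$, so Eq.~(\ref{duh}) proves Eq.~(\ref{erra}).

\emph{The dressed ground state.} Now let $T=0$ and $s_m>1$. We keep only the
sectors with $8g_0^2n^2\le\Delta$ and set $\Psi_n=0$ in the others. The
discarded norm is at most $(8g_0^2/\Delta)(\sum_nn^4|c_n|^2)^{1/2}$. Let $G$
be a normalized ground state, with energy $\mathcal E_n$, of
\begin{equation*}
K=H_O+H_M-g_0YQ,\qquad Q=q+n\lambda .
\end{equation*}
Let $G_0=|n\rangle|0\rangle$, where $|0\rangle$ is the vacuum of $H_M$. We
claim that, with a suitable phase of $G$,
\begin{equation}
|\mathcal E_n|+\|G-G_0\|+\|q(G-G_0)\|\lesssim1/\Delta .\label{gs}
\end{equation}

By Eq.~(\ref{sum}), $\sum_j\kappa_j^2/\omega_j=\frac12$ and
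$\sum_j\kappa_j^2\le\frac12$. With $B=\sum_j\kappa_j\beta_j$ we have
$q^2\le4B^\dag B+1$. The Cauchy-Schwarz inequality then gives
\begin{equation}
q^2\le2H_M+1,\qquad q^2\le2N_M+1,\label{q2}
\end{equation}
where $N_M=\sum_j\beta_j^\dag\beta_j$.

Let $\delta$ be the norm of the part of $G$ orthogonal to $|n\rangle$, and
let $x=\|QG\|$. Since $\langle n|Y|n\rangle=0$, we have
$\mathcal E_n\le\langle G_0|K|G_0\rangle=0$ and
$|\langle G|YQ|G\rangle|\le2n\delta x$. Therefore
\begin{equation*}
0\ge\mathcal E_n\ge\Delta\delta^2+\langle H_M\rangle-2g_0n\delta x .
\end{equation*}
It follows that $\delta\le2g_0nx/\Delta$, and that $\langle H_M\rangle$ and
$|\mathcal E_n|$ are at most $g_0^2n^2x^2/\Delta\le x^2/8$. By
Eq.~(\ref{q2}), $x^2\le2n^2\lambda^2+2+4\langle H_M\rangle$, so
$x^2\le4(1+n^2\lambda^2)$. Thus $\delta,|\mathcal E_n|\lesssim1/\Delta$.

The phonons are gapless, so their number needs a separate estimate. We use
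the pull-through identity \cite{BFS},
$(K-\mathcal E_n+\omega_j)\beta_jG=g_0\kappa_jYG$. By Eq.~(\ref{S}),
\begin{equation*}
YG=(K-\mathcal E_n)SG+\zeta,\quad\zeta=Y_\perp G+g_0Q[Y,S]G ,
\end{equation*}
and $\|\zeta\|\le n\delta+2g_0n^2x/\Delta\lesssim1/\Delta$. Because
$K-\mathcal E_n\ge0$,
\begin{equation*}
\|\beta_jG\|\le g_0|\kappa_j|\big(\|SG\|+\|\zeta\|/\omega_j\big).
\end{equation*}
Now $\sum_j\kappa_j^2/\omega_j^2=I$, which is finite for $s_m>1$. Hence
$\langle N_M\rangle\lesssim1/\Delta^2$. Finally,
$\|G-G_0\|^2\le2(\delta^2+\langle N_M\rangle)$, and Eq.~(\ref{q2}) gives
$\|q(G-G_0)\|^2\le2\langle N_M\rangle+\|G-G_0\|^2$. This proves
Eq.~(\ref{gs}).

\emph{Uniformity in time.} Write the propagator of $H_n$ as
$W_n(t)e^{-iH_Mt}$, where $W_n$ is a displacement times a phase. Then
$\psi_n=W_n|0\rangle$ and $W_n^\dag qW_n=q+nd_q$. In the frame moving with
$W_n$ the Hamiltonian is $K-YF$, where
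\begin{equation*}
F=f_1q+nf_2,\quad f_1=g-g_0,\quad f_2=gd_q-g_0\lambda .
\end{equation*}
By Eq.~(\ref{d}) and Sec.~I, the function
$\ell=|f_1|+|f_2|+|\dot f_1|+|\dot f_2|$ is bounded, and it is integrable on
$[0,\infty)$ in the continuum limit. Take
\begin{equation*}
\Psi_n=e^{-i\mathcal E_nt}\,W_n\big(G+Fu_n|0\rangle\big).
\end{equation*}
Using $H_Ou_n=Y|n\rangle$ and $[H_M,F]=-if_1p$, we obtain
\begin{align*}
&e^{i\mathcal E_nt}W_n^\dag(H-i\partial_t)\Psi_n=-YF(G-G_0)\\
&\quad-\big[if_1p+i\dot F+\mathcal E_nF+gY(q+nd_q)F\big]u_n|0\rangle .
\end{align*}
Every term contains $f_1$, $f_2$ or a derivative of them. By Eq.~(\ref{gs})
the norm is $\lesssim\ell(t)/\Delta$, and its time integral is
$\lesssim1/\Delta$ for all $t$. Also
$\|\Psi_n-e^{-i\mathcal E_nt}|n\rangle\psi_n\|\lesssim1/\Delta$ at all times,
including $t=0$. The energies $\mathcal E_n$ are bounded, so they converge
along a subsequence in the continuum limit. Equation~(\ref{duh}) now proves
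Eq.~(\ref{errb}).

\emph{The cavity mode.} In the comparison vector
$\sum_nc_n|n\rangle\psi_n$, with or without the phases
$e^{-i\mathcal E_nt}$, replace the bound photons by cavity photons. The
overlap of the two vectors is
$\sum_n|c_n|^2Z^{n/2}=e^{-Z|\alpha|^2(1-\sqrt Z)}$. Since
$2Z(1-\sqrt Z)\le1-Z$, their projectors differ by at most
$2|\alpha|\sqrt{1-Z}$ in trace norm. The displacement introduced for the
escaping light acts on $a$ as a local unitary.

\subsection*{III. Proof of the separability criterion}

The commutator matrix of $(\Phi,q,p)$ is $i(A_1+A_2)$, where
\begin{equation*}
A_1=\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&d_q&d_p\\-d_q&0&0\\-d_p&0&0\end{pmatrix}.
\end{equation*}
Put $V_\pm=V+\frac i2(A_1\pm A_2)$. The uncertainty relation is $V_+\ge0$.
Expanding the determinant gives
\begin{equation*}
\det V_-=\det V-\tfrac14\,j^\top Vj,\qquad j=(1,d_p,-d_q)^\top,
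\end{equation*}
and $j^\top Vj=\langle(\Phi+\Phi_S)^2\rangle$. For $V>0$, the matrix
$V^{-1/2}V_-V^{-1/2}$ has eigenvalues $1$ and $1\pm y$ for some real $y$. So
Eq.~(\ref{crit}) fails exactly when $V_-\ge0$. This form also shows that
failure persists when a positive matrix is added to $V$, as we used to bound
$T_c$.

\emph{Entanglement when $V_-\not\ge0$.} The mirror block of $V_-$ is
positive. Hence there is $z\in\mathbb C^2$ with
$\kappa=(1,z)^\dag V_-(1,z)<0$. Let $L=-iz\cdot R$ and
\begin{align*}
M_{nn'}&=\mathrm{Tr}\big[e^{n'L}\varrho_{nn'}e^{nL^\dag}\big]\\
&=\langle e^{-in'\Phi}e^{nL^\dag}e^{n'L}e^{in\Phi}\rangle .
\end{align*}
These Gaussian moments are finite. Wick's theorem gives
$M_{nn'}=\exp(\nu n^2+\nu^*n'^2+\kappa nn')$ for a constant $\nu$, because
the coefficient of $nn'$ is
\begin{equation*}
\langle\Phi^2\rangle+\langle L^\dag L\rangle+i\langle L\Phi\rangle
-i\langle\Phi L^\dag\rangle=\kappa .
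\end{equation*}
Suppose $\varrho^{T_A}\ge0$. Then
$\mathrm{Tr}[X\varrho^{T_A}X^\dag]\ge0$ for every finite sum
$X=\sum_nx_n\langle n|\otimes e^{nL}$, so $M$ is a positive matrix. But for
$n\ne n'$,
\begin{equation*}
\frac{|M_{nn'}|^2}{M_{nn}M_{n'n'}}=e^{-\kappa(n-n')^2}>1 .
\end{equation*}
The partial transpose is therefore not positive, and $\varrho$ is entangled
\cite{Peres}.

\emph{Separability when $V_\pm\ge0$.} In the spirit of Ref.~\cite{Werner}, we
first split the covariance matrix as
\begin{equation}
V=V_0+V_1+V_2,\quad V_0\ge0,\quad V_i+\tfrac i2A_i\ge0,\label{split}
\end{equation}
with $V_i$ real and supported on the range of $A_i$ for $i=1,2$.

Apply the congruence that makes $V=1$. Two planes in $\mathbb R^3$ share a
line. So $A_i/2=e\,h_i^\top-h_i\,e^\top$ for a common unit vector $e$ and
vectors $h_i\perp e$. The conditions $V_\pm\ge0$ read $|h_1\pm h_2|\le1$.
Define
\begin{equation*}
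t_i=|h_i|^2+|h_1\cdot h_2|,\qquad V_i=t_i\,ee^\top+h_ih_i^\top/t_i ,
\end{equation*}
with $V_2=0$ if $d=0$. Then $V_i+\frac i2A_i$ is the outer product of
$\sqrt{t_i}\,e-ih_i/\sqrt{t_i}$ with its adjoint, so it is positive of rank
one. Along $e$ we have $t_1+t_2=\max_\pm|h_1\pm h_2|^2\le1$. The Gram matrix
of $h_1,h_2$ is at most $\mathrm{diag}(t_1,t_2)$, which implies
$\sum_ih_ih_i^\top/t_i\le1$ on $e^\perp$. Thus $V_1+V_2\le1$, and undoing the
congruence gives Eq.~(\ref{split}).

Equation~(\ref{state}) now splits into three factors. The matrix $V_1$ is the
covariance matrix of a Gaussian mirror state $\varrho_1$. For $d\ne0$,
$\xi^\top V_2\xi$ is a quadratic form in $n-n'$ and $k\cdot d$. By
Eq.~(\ref{split}) and the rank-one property, its $2\times2$ matrix is the
covariance of minus the momentum and the position in a pure Gaussian wave
function $\varphi(x)$. Therefore
\begin{align*}
&e^{-\frac12\xi^\top V_2\xi+\frac i2(n+n')k\cdot d}\\
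&\qquad=\int_{-\infty}^{\infty}dx\,\varphi(x-n)\varphi^*(x-n')\,
e^{ix\,k\cdot d}.
\end{align*}
Without the factor from $V_0$, the state is thus
\begin{equation*}
\int_{-\infty}^{\infty}dx\,|\phi_x\rangle\langle\phi_x|\otimes
\varrho_1^{(xd)},\quad|\phi_x\rangle=\sum_nc_n\varphi(x-n)|n\rangle ,
\end{equation*}
where $\varrho_1^{(xd)}$ is $\varrho_1$ displaced by $xd$. This is separable.
It describes an unsharp photon-number measurement followed by feedback on the
mirror, as in the classical channels of Ref.~\cite{Kafri}. For $d=0$ it is
replaced by a product state. The remaining factor
$e^{-\xi^\top V_0\xi/2}$ averages over jointly Gaussian optical rotations and
mirror displacements, which preserves separability.

\subsection*{IV. Lower bound on the negativity}

Let $\Pi$ project the mirror onto $|q|<\lambda/2$, and put
$P_n=e^{-in\lambda p}\Pi$. The $P_n$ have mutually orthogonal ranges. The
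operator
\begin{equation*}
\mathcal S=\sum_{n,n'}|n\rangle\langle n'|\otimes P_{n'}P_n^\dag
\end{equation*}
exchanges the photon number with the label of the mirror's position interval.
It has norm 1, so
$\|\varrho_\infty^{T_A}\|_1\ge|\mathrm{Tr}[\varrho_\infty^{T_A}\mathcal S]|$.

In the stationary limit, $\Phi_B=\Phi+\lambda p$ commutes with $q$ and $p$.
It is uncorrelated with $q$ and has variance $\lambda^2\sigma^2$. Hence
$\mathrm{Tr}[\varrho_{nn'}P_{n'}P_n^\dag]
=\langle\Pi\rangle\langle e^{i(n-n')\Phi_B}\rangle$, and
\begin{equation*}
\|\varrho_\infty^{T_A}\|_1\ge\mathrm{erf}\frac{\lambda}{\sqrt{8V_q}}\,
\sum_{n,n'}|c_nc_{n'}|\,e^{-\lambda^2\sigma^2(n-n')^2/2}.
\end{equation*}
As $|\alpha|\to\infty$, $\sum_n|c_nc_{n+k}|\to1$ for each integer $k$. The
double sum then tends to $\sum_ke^{-\lambda^2\sigma^2k^2/2}$, which is at
least $\sqrt{2\pi}/(\lambda\sigma)$ by Poisson summation. Jensen's inequality
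gives $\mathrm{erf}\,y\ge(2y/\sqrt\pi)e^{-y^2/3}$. Multiplying these bounds
proves Eq.~(\ref{EN}).

\end{document}
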